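\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{outline}{Outline of the paper}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}_K}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[$p$-adic Julia sets of positive measure]{Julia sets of positive measure and attractors of $p$-adic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$. We construct a polynomial over $K$ whose $K$-Julia set is nowhere dense and has positive Haar measure, and a polynomial over $K$ with an absorbing Cantor set. Each has two critical points in its $K$-Julia set, and we prove that neither phenomenon occurs with a single tame one. For every rational map whose Julia critical points are tame, whether or not they are recurrent, we model Haar measure by a random walk and classify the limit sets of almost all Julia orbits. We also construct a polynomial with nonempty $K$-Julia set and no periodic point in $K$.
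\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
Let $K$ be a finite extension of $\Q_p$, and let $\phi\in K(z)$ have degree at least $2$. The $K$-Julia set $J_K(\phi)$ consists of the points of $\P^1_K$ having no neighborhood in $\P^1_K$ on which the iterates are equicontinuous. It is contained in the set $J(\phi)$ of $K$-points of the Julia set over $\C_p$. Since $\P^1_K$ carries a Haar measure, it makes sense to ask what a typical orbit in these sets does.

The dynamics on $J(\phi)$ is well understood when the critical points play a small role. Expanding maps are subshifts of finite type \cite{FLWZ}; see \cite{KLPS} for Markov models of Haar measure. Fan, Liao, Nie and Wang \cite{FLNW} treated sub-hyperbolic maps, whose Julia critical points have finite orbits. They coded the Julia set by a countable Markov shift, obtained a global decomposition of $\P^1_K$, and later proved statistical laws \cite{FLNW2}. They also showed that $J_K(\phi)=J(\phi)$ for a larger class, which allows some recurrent critical points. Such points do exist over $\Q_p$ \cite{RL}, and Trucco \cite{Tr} studied non-archimedean polynomials with Fibonacci recurrence. The papers above do not describe typical orbits in their presence.

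In complex and real dynamics this is where two classical problems arise. The first, going back to Fatou, asks whether a nowhere dense Julia set has zero area. Buff and Ch\'eritat \cite{BC} showed that it need not; see also \cite{AL}. The second, due to Milnor \cite{Mil}, asks whether almost every orbit of an interval map behaves like a topologically generic one. Blokh and Lyubich \cite{BL} classified the attractors of S-unimodal maps, and Lyubich \cite{Lyu} gave a positive answer for quadratic critical points. Bruin, Keller, Nowicki and van Strien \cite{BKNS} gave a negative answer for critical points of high order. In their example a Cantor set attracts almost every orbit, but not the generic one. Such a set is called a wild attractor or an \emph{absorbing Cantor set}. We use the second name, since ``w\"ild'' has another meaning for $p$-adic maps.

A $K$-Julia set may contain balls: for $(z^p-z)/p$ over $\Q_p$ it equals $\mathbb{Z}_p$. So both problems have a direct counterpart over $K$.

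\begin{question}\label{q}
If $J_K(\phi)$ is nowhere dense, does it have Haar measure zero? Do almost every orbit and the generic orbit in $J_K(\phi)$ have the same limit sets?
\end{question}

We answer both parts over every $K$. For tame critical points we also determine how many of them a counterexample needs.

\subsection{Main results}
A critical point is \emph{tame} if its local degree is prime to $p$. We write $\omega(x)$ for the set of accumulation points of the forward orbit of $x$, and call $x$ \emph{recurrent} if $x\in\omega(x)$.

\begin{theorem}\label{thm:measure}
For every finite extension $K$ of $\Q_p$ there is $\phi\in K[z]$ such that $J_K(\phi)=J(\phi)$ is nowhere dense in $K$ and has positive Haar measure. This set contains exactly two critical points, both tame. Almost all of its points have the same limit set, a minimal Cantor set.
\end{theorem}

\begin{theorem}\label{thm:absorbing}
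For every finite extension $K$ of $\Q_p$ there is $\phi\in K[z]$ such that $J_K(\phi)=J(\phi)$ is a nonempty finite union of balls, containing exactly two critical points, both tame, and such that
\begin{enumerate}
\item for a residual set of $x\in J_K(\phi)$, the set $\omega(x)$ contains a ball;
\item for almost every $x\in J_K(\phi)$, the set $\omega(x)$ is one and the same nowhere dense minimal Cantor set.
\end{enumerate}
\end{theorem}

These examples fit into a general classification. Its hypothesis holds for every rational map of degree less than $p$, and for every map with simple critical points when $p$ is odd.

\begin{theorem}\label{thm:class}
Let $\phi\in K(z)$ have degree at least $2$, and suppose that all critical points in $J(\phi)$ are tame. Then there is a finite collection of compact sets that includes $\omega(x)$ for almost every $x\in J(\phi)$. Each of these sets either contains a ball, or equals $\omega(c)$ for a recurrent critical point $c\in J(\phi)$.
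\end{theorem}

The number two in Theorems \ref{thm:measure} and \ref{thm:absorbing} is optimal.

\begin{theorem}\label{thm:one}
Let $\phi$ be as in Theorem \ref{thm:class}. Suppose that $J(\phi)$ contains at most one critical point, or no recurrent critical point. Let $\Omega\subset J(\phi)$ be compact. If
\[
\{x\in J(\phi):\omega(x)\subset\Omega\}
\]
has positive measure, then it is residual in some ball. In particular, $J(\phi)$ has measure zero or contains a ball.
\end{theorem}

So, unlike in \cite{BKNS}, a single tame critical point never produces an absorbing Cantor set, however large its order.

Our last result concerns periodic points. Fan, Nie and Wang \cite{FNW} recently proved that, for $\phi\in K(z)$, repelling periodic points are dense in the Julia set over $\C_p$. Over $K$ itself this fails in the strongest possible way.

\begin{theorem}\label{thm:noper}
For every finite extension $K$ of $\Q_p$ there is $\phi\in K[z]$ which has no periodic point in $K$, although $J_K(\phi)=J(\phi)$ is a nonempty finite union of balls. Every orbit in $J_K(\phi)$ has the same limit set, a minimal Cantor set.
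\end{theorem}

\begin{remark}
Theorems \ref{thm:class} and \ref{thm:one} say nothing about wild Julia critical points. In the examples, all coefficients except the constant term can be taken algebraic over $\Q$; we make no such claim for the constant term.
\end{remark}

\subsection{Strategy of the proofs}
As in \cite{FLNW}, we iterate a small ball until it covers a critical point or becomes large. We then cut it into its $q$ maximal proper sub-balls, where $q$ is the size of the residue field, and repeat. No distortion occurs, so Haar measure becomes exactly the simple random walk on a countable graph. This graph has finitely many vertices, together with one ray for each critical point. The idea of detecting an absorbing Cantor set by the transience of a random walk comes from \cite{BKNS}.

With one ray, the walk cannot go deeper without visiting every vertex on the way. A harmonic function argument then gives Theorem \ref{thm:one}. With two rays, the walk can usually bypass the edges that lead back up.

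To exploit this we prove a realization theorem for such graphs. We use critical points that share one critical value and whose local degrees are divisible by $q-1$. Then all the noncritical sub-balls of a critical ball have the same image. The critical value is chosen one digit at a time, so as to send that image onto a prescribed ball. The combinatorial data play the role of the kneading map of Hofbauer and Keller \cite{HK}. The choice of nested parameter balls is in the spirit of \cite{RL}.

\begin{outline}
Section \ref{sec:pre} collects local facts. Section \ref{sec:walk} introduces the random walk and proves Theorems \ref{thm:class} and \ref{thm:one}. Section \ref{sec:real} contains the realization theorem. Section \ref{sec:ex} applies it to prove Theorems \ref{thm:noper}, \ref{thm:measure} and \ref{thm:absorbing}.
\end{outline}

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
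Let $\O$ be the ring of integers of $K$, let $\pi$ be a uniformizer, and let $q=\#(\O/\pi\O)$.

In Sections \ref{sec:pre} and \ref{sec:walk}, a \emph{ball} is a closed spherical ball in $\P^1_K$ whose radius lies in $|K^\times|$ and is less than $1$. Haar measure gives equal mass to balls of equal radius. For a ball $B$, let $\widehat B$ be the disk in $\P^1_{\C_p}$ with the same center and radius. In Sections \ref{sec:real} and \ref{sec:ex}, which concern polynomials, we use the balls $a+\pi^n\O$ and the metric of $K$.

A ball $B$ is the disjoint union of $q$ balls of radius $|\pi|\rad B$, its \emph{children}. The ball of which $B$ is a child is denoted by $B^-$.

A \emph{similarity} is a map that multiplies all distances by a positive constant. The image of a ball under a similarity is a ball, provided its radius is in the allowed range. Children go to children, and normalized Haar measure is preserved. We say that $\phi^k$ maps $B$ \emph{similarly} onto $B'$ if $\phi^k(B)=B'$ and $\phi$ is a similarity on each of $B,\dots,\phi^{k-1}(B)$.

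\subsection{Small balls meeting the Julia set}
We use three standard facts; see \cite[Chapter 5]{Ben} and \cite[Section 2]{FLNW}.
\begin{itemize}
\item The Julia set over $\C_p$ is closed and totally invariant.
\item A disk that meets it has an iterated image of diameter $1$.
\item A disk that is mapped into itself by an iterate lies in the Fatou set.
\end{itemize}

\begin{lemma}\label{lem:local}
Suppose that all critical points in $J(\phi)$ are tame. There is $\delta\in|K^\times|$, with $\delta<|\pi|$, such that every ball $B$ that meets $J(\phi)$ and has radius at most $\delta$ satisfies the following.
\begin{enumerate}
\item The image $\phi(\widehat B)$ is a disk of radius less than $1$.
\item Either $B$ contains exactly one critical point, and this point lies in $J(\phi)$; or $B$ contains none, and $\phi$ is a similarity on $\widehat B$.
\item If $\rad B<\delta$ and $B$ contains no critical point, then $\phi$ maps $\widehat{B^-}$ onto $\widehat{\phi(B)^-}$.
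\end{enumerate}
\end{lemma}

\begin{proof}
Near a noncritical point, $\phi$ is a similarity. Near a critical point $c$ of local degree $\ell$ prime to $p$, use isometric coordinates centered at $c$ and $\phi(c)$. Then $\phi(z)=az^\ell u(z)$ with $u$ analytic and $u(0)=1$. Since $|\ell|=1$, on a small disk we have
\begin{equation}\label{eq:tame}
|\phi(z)|=|a||z|^\ell,\qquad |\phi(z)-\phi(z')|=|a||z|^{\ell-1}|z-z'|\quad\text{when }|z-z'|<|z|.
\end{equation}
Cover the compact set $J(\phi)$ by finitely many small disks of these two kinds, and take $\delta$ less than their radii. This gives (1) and (2).

Statement (3) is clear when $B^-$ contains no critical point. Otherwise $B$ is at distance $\rho=\rad B^-$ from a critical point. By \eqref{eq:tame}, the images of $\widehat{B^-}$ and $\widehat B$ have radii $|a|\rho^\ell$ and $|\pi||a|\rho^\ell$.
\end{proof}

\section{Attractors of maps with tame Julia critical points}\label{sec:walk}

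In this section all critical points in $J=J(\phi)$ are tame, and $\delta$ is given by Lemma \ref{lem:local}.

\subsection{The random walk}\label{sec:coding}
A \emph{state} is a ball meeting $J$ of one of the following two kinds.
\begin{itemize}
\item A \emph{large} state has radius greater than $\delta$. There are finitely many of these, and they cover $J$.
\item A \emph{critical} state has radius at most $\delta$ and contains a critical point $c$. These states form the \emph{ray} of $c$.
\end{itemize}

Let $B$ be a ball meeting $J$. Some iterated image of $B$ is a state, since otherwise all images of $\widehat B$ would have radius at most $\delta$. Let $k(B)\ge0$ be the first such time, and put $S(B)=\phi^{k(B)}(B)$. Then $\phi^{k(B)}$ maps $B$ similarly onto $S(B)$, and maps $B\cap J$ onto $S(B)\cap J$.

Define a directed graph whose vertices are the states and one extra vertex $\dagger$. From a state $E$ draw one edge for each of its $q$ children $B$. This edge ends at $S(B)$ if $B$ meets $J$, and at $\dagger$ otherwise. In the first case its \emph{time} is $k(B)$. The edge given by the child of a critical state that contains the critical point is called \emph{central}. The \emph{walk} chooses each outgoing edge with probability $1/q$, and stops at $\dagger$.

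A point $x\in E$ determines a path from $E$. Follow the edge of the child $B$ containing $x$, replace $x$ by $\phi^{k(B)}(x)$, and repeat until $\dagger$ is reached, if it ever is.

\begin{proposition}\label{prop:coding}
This correspondence is a homeomorphism from $E\cap J$ onto the space of infinite paths starting at $E$. It carries the normalized Haar measure of $E$ to the law of the walk.
\end{proposition}

\begin{proof}
Consider a path of length $n$ that avoids $\dagger$. By induction on $n$, the points following it form a ball of radius $|\pi|^n\rad E$, which we call its \emph{cylinder}. An iterate maps the cylinder similarly onto the final state. So the cylinder meets $J$ and has relative measure $q^{-n}$.

The cylinders along an infinite path shrink to a point, which lies in the closed set $J$. Conversely, the path of a point of $J$ never reaches $\dagger$.
\end{proof}

An infinite path has bounded total time only if it is eventually central. There are countably many such paths, and their points are mapped onto critical points.

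Let $\mathcal F$ be the finite set of states $S(B)$, where $B$ meets $J$ and $\rad B\ge\delta$. It contains the large states, and all states at which an edge from a large state ends.

\begin{lemma}\label{lem:edge}
Let $B$ be a noncentral child of a critical state $E$. Suppose that $B$ meets $J$ and that $S(B)\notin\mathcal F$. Then $k(B)\ge1$, and
\[
\phi^i(\widehat E)=\widehat{\phi^i(B)^-}\qquad\text{for }0\le i\le k(B).
\]
Moreover, given $\epsilon>0$, all these disks have radius less than $\epsilon$ as soon as $S(B)$ lies outside a finite set depending only on $\epsilon$.
\end{lemma}

\begin{proof}
The ball $B$ is not a state, so $k(B)\ge1$. For $i\le k(B)$ we have $S(\phi^i(B))=S(B)\notin\mathcal F$, and hence $\rad\phi^i(B)<\delta$. The formula now follows from Lemma \ref{lem:local}(3) by induction. The last assertion holds because only finitely many balls have radius at least $|\pi|\epsilon$.
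\end{proof}

Call an infinite path \emph{transient} if it visits each state finitely often.

\begin{lemma}\label{lem:transient}
Suppose that the path of $x\in J$ is transient and not eventually central. Then $\omega(x)=\omega(c)$ for a recurrent critical point $c\in J$.
\end{lemma}

\begin{proof}
Let $C$ be the set of critical points whose rays are visited infinitely often. From some moment on, the path stays in these rays and outside $\mathcal F$. Clearly $C\subset\omega(x)$.

Suppose that the path uses infinitely many noncentral edges from the ray of $c$ to the ray of $c'$. By Lemma \ref{lem:edge}, there are then arbitrarily small disks containing both $c'$ and some $\phi^k(c)$ with $k\ge1$. So $c'$ lies in the closure of the orbit of $\phi(c)$.

Any two points of $C$, equal or not, are joined by a nonempty chain of such pairs $(c,c')$. Hence the points of $C$ are recurrent and have the same orbit closure $\omega(c)$. This set is contained in $\omega(x)$.

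Along a noncentral edge from the ray of $c\in C$, the orbit of $x$ lies in the disks $\phi^i(\widehat E)$ of Lemma \ref{lem:edge}. These disks meet the orbit of $c$, and their radii tend to $0$ along the path. Thus $\omega(x)\subset\omega(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}
By the elementary theory of countable Markov chains, almost every infinite path is either transient or eventually stays in a closed irreducible recurrent class $\mathcal K$. Transient paths are covered by Lemma \ref{lem:transient}.

A closed class that contains a critical state contains the rest of its ray. So there are only finitely many classes $\mathcal K$. No edge leads from $\mathcal K$ to $\dagger$, so the states of $\mathcal K$ are contained in $J$. Let $A_{\mathcal K}$ be the closure of the union of all forward images of these states.

Almost every path that enters $\mathcal K$ runs through each finite path of $\mathcal K$ infinitely often. The orbit of the corresponding point $x$ then visits every cylinder of $\mathcal K$ infinitely often. Therefore $\omega(x)=A_{\mathcal K}$, and this set contains a ball. \qed

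\subsection{Proof of Theorem \ref{thm:one}}
Let $R=\{x\in J:\omega(x)\subset\Omega\}$, and assume that $R$ has positive measure. If some $A_{\mathcal K}$ is contained in $\Omega$, then $A_{\mathcal K}\subset R$ and we are done.

Otherwise, transient paths have positive probability from some state. By Lemma \ref{lem:transient} and our hypothesis, $J$ contains exactly one critical point $c$. This point is recurrent, and $\omega(c)\subset\Omega$.

Let $D_0\supset D_1\supset\cdots$ be the ray of $c$, and put $\mathcal T_h=\{D_h,D_{h+1},\dots\}$. Choose $h_0\ge1$ such that $\mathcal T_{h_0}$ is disjoint from $\mathcal F$. We first note the following.
\begin{equation}\label{eq:skip}
\text{For $h\ge h_0$, the only edge entering $\mathcal T_h$ from outside is the central edge from $D_{h-1}$.}
\end{equation}
Indeed, edges from large states do not end in $\mathcal T_h$. A noncentral edge from $D_i$ to $D_j$, with $i<h\le j$, would give $\phi^k(\widehat D_i)=\widehat D_{j-1}\subset\widehat D_i$ for some $k\ge1$, by Lemma \ref{lem:edge}. Then $c$ would be a Fatou point.

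\smallskip
\noindent\emph{Claim. For each $h_1\ge h_0$ there is $h\ge h_1$ such that no path from $D_h$ leaves $\mathcal T_{h_1}$.} Here reaching $\dagger$ counts as leaving.

\smallskip
Suppose that the claim fails for $h_1$. Let $u(E)$ be the probability that the walk from $E$ is transient and stays in $\mathcal T_{h_1}$ at all times. Thus $u=0$ outside $\mathcal T_{h_1}$. Write $u_h=u(D_h)$ and $\Delta_h=u_{h+1}-u_h$ for $h\ge h_1-1$. By \eqref{eq:skip}, a transient path from $D_h$ passes through $D_{h+1}$. So $\Delta_h\ge0$, and $\sum_h\Delta_h\le1$.

For $H\ge h_1$, the value $u_H$ is the average of $u$ over the $q$ edges from $D_H$. This can be written as
\begin{equation}\label{eq:harm}
\Delta_H=\sum_{e}\bigl(u_H-u(\text{end of }e)\bigr),
\end{equation}
where $e$ runs over the noncentral edges from $D_H$. By \eqref{eq:skip} these edges end outside $\mathcal T_{H+1}$, so every term is nonnegative.

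Fix $h\ge h_1-1$. By assumption some path from $D_{h+1}$ leaves $\mathcal T_{h_1}$. So some edge from a state $D_H$ with $H>h$ ends outside $\mathcal T_{h+1}$. The value of $u$ at its end is at most $u_h$. Then \eqref{eq:harm} gives
\[
\Delta_H\ge u_H-u_h\ge\Delta_h .
\]
Repeating this, we find infinitely many increments that are at least $\Delta_h$. Hence $\Delta_h=0$ for all $h$, and $u=0$. But every transient path eventually stays in $\mathcal T_{h_1}$, so transient paths have probability zero. This contradiction proves the claim.

\smallskip
Take $D_h$ given by the claim for $h_1=h_0$. No path from $D_h$ reaches $\dagger$, so $D_h\subset J$. Let $h_1\ge h_0$ be arbitrary. By the claim, each finite path from $D_h$ can be prolonged by central edges to a state from which $\mathcal T_{h_1}$ cannot be left. So the points whose paths eventually stay in $\mathcal T_{h_1}$ contain an open dense subset of $D_h$.

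It follows that the points with transient paths are residual in $D_h$. By Lemma \ref{lem:transient}, all but countably many of them have limit set $\omega(c)\subset\Omega$. Thus $R$ is residual in $D_h$.

For the last assertion take $\Omega=J$, so that $R=J$ is closed. \qed

\section{A realization theorem}\label{sec:real}

\subsection{Schemes}
Fix an integer $N\ge2$ and integers $\ell_1,\dots,\ell_N\ge2$, prime to $p$ and divisible by $q-1$. Let $\mathcal S=\{1,\dots,N\}\times\mathbb Z_{\ge0}$. For $y=(i,h)\in\mathcal S$ put $y^+=(i,h+1)$. Fix positive integers $\alpha_1,\dots,\alpha_N$ such that the \emph{levels}
\[
\lambda(i,h)=\alpha_i+h\ell_i
\]
are pairwise distinct.

\begin{definition}
A \emph{scheme} consists of these data, a map $\sigma:\mathcal S\to\mathcal S\cup\{\dagger\}$, an integer $m_0\ge1$, and a sequence $(x_m)_{m\ge m_0}$ in $\mathcal S$, subject to the following conditions.
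\begin{enumerate}
\item[(S1)] For all $m\ge m_0$, we have $x_{m+1}\in\{x_m^+,\sigma(x_m)\}$ and $\lambda(x_m)<m$. Also $\lambda(x_m)\to\infty$.
\item[(S2)] If $\lambda(y)=m\ge m_0$, then $\sigma(y)=x_m^+$ and $x_{m+1}=\sigma(x_m)$.
\item[(S3)] If $\lambda(y)<m_0$, then $\sigma(y)=\dagger$, or $\sigma(y)=(i,h)$ with $h<m_0$.
\end{enumerate}
The \emph{graph} of the scheme has one central edge $y\to y^+$ and $q-1$ noncentral edges $y\to\sigma(y)$ for each $y\in\mathcal S$.
\end{definition}

The sequence $(x_m)$ will be the path of the critical value. Put
\[
c_i=\pi^{-i},\qquad D_{(i,h)}=c_i+\pi^h\O .
\]
The central child of $D_y$ is $D_{y^+}$. We say that a point \emph{escapes} if its orbit tends to $\infty$. Such a point lies in the Fatou set over $\C_p$.

\begin{theorem}\label{thm:real}
For every scheme there is $\phi\in K[z]$ with the following properties.
\begin{enumerate}
\item Each noncentral child of $D_y$ is mapped similarly onto $D_{\sigma(y)}$ by an iterate of $\phi$. If $\sigma(y)=\dagger$, all its points escape instead.
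\item There are finitely many balls outside which all points of $K$ escape. Each of them is some $D_y$, or is mapped similarly onto some $D_y$ by $\phi$.
\item The set $J_K(\phi)=J(\phi)$ consists of the points of $K$ that do not escape. Its critical points are $c_1,\dots,c_N$. They have local degrees $\ell_1,\dots,\ell_N$ and a common image $v$.
\item The closure $\Omega$ of the orbit of $v$ is a minimal Cantor set. If the path of $x\in D_y$ is transient, then $\omega(x)=\Omega$.
\end{enumerate}
\end{theorem}

Paths in (4) refer to the graph of the scheme. By (1), the construction of Section \ref{sec:coding} applies to the balls $D_y$ and this graph. In particular, cylinders are balls that are mapped similarly onto balls $D_y$, and Haar measure corresponds to the walk. A point whose path reaches $\dagger$ escapes.

\subsection{The family}
Put
\[
U=\pi^{-N}\O,\qquad T_{m_0}=\pi^{m_0}\O,\qquad P_n(t)=t+\pi^n(1+\pi\O).
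\]
If $n<m_0$ and $t\in T_{m_0}$, then $P_n(t)=P_n(0)$. The balls $D_{(i,0)}$, the ball $T_{m_0}$, and the balls $P_n(0)$ with $1\le n<m_0$ are pairwise disjoint subsets of $U$. Define $g:U\to K$ as follows.
\begin{itemize}
\item On $D_{(i,0)}$, let $g(z)=\pi^{\alpha_i}(z-c_i)^{\ell_i}$.
\item On $T_{m_0}$, let $g$ be an affine bijection onto $D_{x_{m_0}}$.
\item If $\lambda(y)<m_0$ and $\sigma(y)\ne\dagger$, let $g$ be an affine bijection from $P_{\lambda(y)}(0)$ onto $D_{\sigma(y)}$.
\item On the rest of $U$, let $g=\pi^{-N-1}$.
\end{itemize}

\begin{lemma}\label{lem:family}
There is $\psi\in K[z]$ such that, for every $t\in T_{m_0}$, the polynomial $\phi_t=\psi+t$ has the following properties.
\begin{enumerate}
\item[(P1)] It maps $c_i$ to $t$ with local degree $\ell_i$. It maps each noncentral child of $D_y$ similarly onto $P_{\lambda(y)}(t)$.
\item[(P2)] It maps $T_{m_0}$ similarly onto $D_{x_{m_0}}$. If $\lambda(y)<m_0$ and $\sigma(y)\ne\dagger$, it maps $P_{\lambda(y)}(0)$ similarly onto $D_{\sigma(y)}$.
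\item[(P3)] Every point of $K$ outside the balls $D_{(i,0)}$ and the source balls in \textup{(P2)} escapes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_M$ represent the cosets of $\pi^{m_0}\O$ in $U$, with the $c_i$ among them. On the coset of $a_j$, the map $g$ is a polynomial $g_j$. Let $E_j$ be the disk in $\C_p$ with center $a_j$ and radius $|\pi|^{m_0}$, and put
\[
e_j(z)=\prod_{k\ne j}\frac{z-a_k}{a_j-a_k}.
\]
Then $|e_j-1|\le|\pi|$ on $E_j$. The product $\prod_{k\ne j}|a_j-a_k|$ does not depend on $j$. Hence, for $i\ne j$ and $z\in E_i$,
\[
|e_j(z)|=\frac{|z-a_i|}{|a_i-a_j|}\le|\pi|.
\]
So $\chi_j=1-(1-e_j^n)^n$ differs from the indicator function of $E_j$ by at most $|\pi|^n$ on $\bigcup_iE_i$. The difference vanishes to order at least $n$ at each $a_i$. Set
\[
\psi(z)=\sum_jg_j(z)\chi_j(z)+\Bigl(\prod_j\pi^N(z-a_j)\Bigr)^{n'} .
\]
The product in parentheses has absolute value at most $|\pi|$ on each $E_j$. For $z\in K\setminus U$ it has absolute value $|\pi^Nz|^M$, and $|\pi^Nz|\ge|\pi|^{-1}$.

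Take $n$ large, and then $n'$ much larger. Then $|\psi(z)|>|z|$ on $K\setminus U$. Also $\psi-g_j$ is as small as we wish on $E_j$, and vanishes at $a_j$ to an order greater than every $\ell_i$. By the maximum principle and the Cauchy estimates, we may therefore assume two further properties.
\begin{itemize}
\item On $U$, the function $\psi-g$ has an arbitrarily small supremum and Lipschitz constant.
\item On $D_{(i,0)}$ we have $\psi=gu_i$, where $|u_i-1|\le|\pi|$ and $u_i$ is $|\pi|$-Lipschitz.
\end{itemize}
This gives (P3). It also gives (P2), because the target balls there have radius greater than $|\pi|^{m_0}\ge|t|$, by (S1) and (S3).

For (P1), let $y=(i,h)$. Let $z=c_i+\pi^ha$ and $z'=c_i+\pi^ha'$ lie in one noncentral child of $D_y$, so that $a\equiv a'\not\equiv0\pmod\pi$. Since $q-1$ divides $\ell_i$, we have $a^{\ell_i}\equiv1\pmod\pi$. Thus $\phi_t(z)\in P_{\lambda(y)}(t)$. Since $p\nmid\ell_i$, we have $|a^{\ell_i}-a'^{\ell_i}|=|a-a'|$, while $|u_i(z)-u_i(z')|\le|\pi||a-a'|$. Therefore
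\[
|\phi_t(z)-\phi_t(z')|=|\pi|^{\lambda(y)}|a-a'|,
\]
and (P1) follows.
\end{proof}

\subsection{Choice of the parameter}
The parameter $t$ is also the critical value. So the balls $T_m$ below lie both in the parameter space and in the dynamical space. Put $k_n=1$ for $n<m_0$.

\begin{lemma}\label{lem:param}
There are balls $T_{m_0}\supset T_{m_0+1}\supset\cdots$ with $\rad T_m=|\pi|^m$, and integers $k_m\ge1$, such that the following hold for all $m\ge m_0$.
\begin{enumerate}
\item[(a)] For $t\in T_m$, the iterate $\phi_t^{k_m}$ maps $T_m$ similarly onto $D_{x_m}$. Moreover, $\rad\phi_t^j(T_m)>|\pi|^m$ for $1\le j\le k_m$.
\item[(b)] If $m=\lambda(y)$ and $t\in T_{m+1}$, then $\phi_t^{k_m}$ maps the child $P_m(t)$ of $T_m$ onto $D_{x_m^+}=D_{\sigma(y)}$. It maps $T_{m+1}$ onto a noncentral child of $D_{x_m}$.
\item[(c)] Either $k_{m+1}=k_m$; or, with $n=\lambda(x_m)$, we have $k_{m+1}=k_m+1+k_n$ and $\phi_t^{k_m+1}(T_{m+1})=P_n(t)$ for $t\in T_{m+1}$. The second case holds whenever $m$ is a level.
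\end{enumerate}
\end{lemma}

\begin{proof}
For $m=m_0$, statement (a) holds with $k_{m_0}=1$, by (P2). Assume (a) up to $m$, and (b) and (c) below $m$.

Fix $t\in T_m$ and let $r_j=\rad\phi_t^j(T_m)$. We claim that, for all $t',z\in T_m$,
\begin{equation}\label{eq:pert}
|\phi_{t'}^j(z)-\phi_t^j(z)|<r_j\qquad(1\le j\le k_m).
\end{equation}
For $j=1$, the left side is $|t-t'|\le|\pi|^m<r_1$. Suppose that \eqref{eq:pert} holds for some $j<k_m$. Both points then lie in $\phi_t^j(T_m)$, where $\psi$ is a similarity of ratio $r_{j+1}/r_j$. Since also $|t-t'|<r_{j+1}$, the inequality holds for $j+1$.

By \eqref{eq:pert}, the bijection induced by $\phi_t^{k_m}$ from the children of $T_m$ to the children of $D_{x_m}$ does not depend on $t\in T_m$. Let $Z$ be the child of $T_m$ that is sent to $D_{x_m^+}$. Choose $T_{m+1}$ as follows.
\begin{itemize}
\item If $m$ is a level, put $T_{m+1}=Z-\pi^m$. Then $P_m(t)=Z$ for $t\in T_{m+1}$, and $T_{m+1}\ne Z$. This gives (b).
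\item If $m$ is not a level and $x_{m+1}=x_m^+$, put $T_{m+1}=Z$.
\item Otherwise, let $T_{m+1}$ be any child other than $Z$.
\end{itemize}

If $T_{m+1}=Z$, then (a) holds for $m+1$ with $k_{m+1}=k_m$.

If $T_{m+1}\ne Z$, then $x_{m+1}=\sigma(x_m)$ by (S1) and (S2). Let $t\in T_{m+1}$ and $n=\lambda(x_m)<m$. The first $k_m$ images of $T_{m+1}$ have radius greater than $|\pi|^{m+1}$, and the last of them is a noncentral child of $D_{x_m}$. By (P1) the next image is $P_n(t)$, which has radius $|\pi|^{n+1}>|\pi|^{m+1}$.

Finally, $\phi_t^{k_n}$ maps $P_n(t)$ similarly onto $D_{\sigma(x_m)}=D_{x_{m+1}}$, through balls of radius greater than $|\pi|^{m+1}$. For $n<m_0$ this follows from (P2) and (S3). For $n\ge m_0$ it follows from (a) and (b) at $n$, because $t\in T_{n+1}$. So (a) holds for $m+1$ with $k_{m+1}=k_m+1+k_n$, and (c) holds for $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
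Let $v$ be the unique point of $\bigcap_mT_m$, and put $\phi=\phi_v$. Statements (1) and (2) follow from Lemma \ref{lem:family} and Lemma \ref{lem:param}(b).

\emph{Proof of (3).} For a level $n$, call an unordered pair of points an \emph{$n$-pair} if one point lies in $v+\pi^{n+1}\O$ and the other lies in $P_n(v)$. Their distance is then $|\pi|^n$.

Let $m\ge m_0$ be a level. By Lemma \ref{lem:param}(b), the iterate $\phi^{k_m}$ sends one point of an $m$-pair to the central child of $D_{x_m}$, and the other to a noncentral child. By (P1), one more iteration produces a $\lambda(x_m)$-pair, and $\lambda(x_m)<m$. Hence every $m$-pair is eventually mapped to two points of $\O$ at distance greater than $|\pi|^{m_0}$.

Each $D_y$ contains two points whose images form a $\lambda(y)$-pair. A point that does not escape has arbitrarily small neighborhoods that are mapped onto balls $D_y$, namely the cylinders along its path, pulled back by (2) if necessary. So such a point lies in $J_K(\phi)$. Escaping points do not lie in $J(\phi)$, and $J_K(\phi)\subset J(\phi)$. This proves the first assertion of (3).

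By Lemma \ref{lem:param}(c) we have $k_m\to\infty$. So $v$ does not escape, and neither do the $c_i$. Near every other nonescaping point, $\phi$ is a similarity by (P1) and (P2). Thus the $c_i$ are the only critical points in $J(\phi)$.

\emph{Proof of (4).} Fix $M\ge m_0$. Choose $m_1\ge M$ such that $\lambda(x_m)\ge M$ for all $m\ge m_1$. We claim that, for every $m\ge M$, the sequence
\[
T_m,\ \phi(T_m),\ \dots,\ \phi^{k_m}(T_m)
\]
splits into blocks of length at most $k_{m_1}+1$, each beginning with a subset of $T_M$. For $m\le m_1$ one block suffices. For $m\ge m_1$, Lemma \ref{lem:param}(c) shows that the sequence for $m+1$ follows the sequence for $m$, and then possibly the sequence for some $n$ with $M\le n<m$. The claim follows by induction.

Thus $v$ returns to each of its neighborhoods with bounded gaps, and $\Omega$ is minimal. The set $\Omega$ meets arbitrarily small balls $D_{x_m}$, so it contains a critical point. If $\Omega$ were finite, it would be an attracting cycle, which is impossible since $\Omega\subset J(\phi)$. An infinite minimal compact subset of $K$ is a Cantor set.

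Next we show that
\begin{equation}\label{eq:small}
\max_{0\le j\le k_m}\rad\phi^j(T_m)\longrightarrow0\qquad(m\to\infty).
\end{equation}
These balls lie in $U$, which contains only finitely many balls of radius at least a given $\epsilon$. Each ball $\phi^j(T_m)$ determines $x_m$, because $D_{x_m}$ is the first of its iterated images that contains a critical point. Since $\lambda(x_m)\to\infty$, a given ball occurs for only finitely many $m$. This proves \eqref{eq:small}.

Suppose now that the path of $x$ is transient. If it is eventually central, then $x$ is mapped to $v$, and $\omega(x)=\Omega$. Otherwise, a tail of the orbit of $x$ consists of consecutive segments that run through the balls $\phi^j(T_n)$, $0\le j\le k_n$. Here $n$ is the level of the vertex from which a noncentral edge is taken, so $n\to\infty$. These balls meet $\Omega$, so \eqref{eq:small} gives $\omega(x)\subset\Omega$. Equality holds by minimality. \qed

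\section{The examples}\label{sec:ex}

\subsection{A first example: proof of Theorem \ref{thm:noper}}
Let $\ell\ge2$ be prime to $p$ and divisible by $q-1$. Take $N=\ell$, $\ell_i=\ell$ and $\alpha_i=i$. Each positive integer is then the level of exactly one element of $\mathcal S$, and we identify the two. Thus $n^+=n+\ell$. Put
\[
\sigma(n)=n+1,\qquad m_0=\ell,\qquad x_m=m+1-\ell .
\]
Then $x_m<m$, $x_m^+=\sigma(m)$ and $x_{m+1}=\sigma(x_m)$. For $n<m_0$, the element $\sigma(n)$ has the form $(i,0)$. So this is a scheme. Let $\phi$ be given by Theorem \ref{thm:real}.

No edge leads to $\dagger$, and every edge increases the level. Hence every path is infinite and transient. So $J_K(\phi)$ is the union of the balls in Theorem \ref{thm:real}(2), and all its points have limit set $\Omega$. Since $\Omega$ is infinite and all other points of $K$ escape, $\phi$ has no periodic point in $K$. \qed

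\smallskip
For $K=\Q_3$ one can take $\ell=2$. The Julia set then contains two simple critical points, and the return times $k_m+1$ satisfy the Fibonacci recursion.

\subsection{Two rays}
Choose $s\in\{3,4\}$ prime to $p$. Let $\ell$ be a large multiple of $q-1$ that is prime to $p$. Take $N=2$, $\ell_1=\ell$ and $\ell_2=s\ell$. Write $a_h=(1,h)$ and $b_j=(2,j)$, with levels
\[
\lambda(a_h)=1+h\ell,\qquad \lambda(b_j)=1+(js+s-1)\ell+\lfloor\ell/2\rfloor .
\]
In order of increasing level, $\mathcal S$ is the union of the \emph{blocks}
\[
\mathcal B_j=\{a_{js},a_{js+1},\dots,a_{js+s-1},b_j\},\qquad j\ge0 .
\]
Consecutive levels differ by at least $\lfloor\ell/2\rfloor$. Define
\[
\sigma(b_j)=a_{js},\qquad \sigma(a_{js+i})=b_j\quad(0\le i\le s-2),\qquad \sigma(a_{js+s-1})=b_{j-1}.
\]
We consider two versions. In the \emph{open} version, $b_{-1}$ means $\dagger$. In the \emph{closed} version, $b_{-1}$ means $b_0$.

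\begin{lemma}\label{lem:scheme}
For $\ell$ large, both versions extend to schemes with $m_0=\lambda(a_{2s})$.
\end{lemma}

\begin{proof}
Condition (S3) is clear, since $\sigma$ maps $\mathcal B_0\cup\mathcal B_1$ into $\mathcal B_0\cup\mathcal B_1\cup\{\dagger\}$.

For $j\ge2$, let $G_j$ be the subgraph on $\mathcal B_{j-2}\cup\mathcal B_{j-1}$, without the noncentral edges from $a_{(j-1)s-1}$. These graphs are isomorphic to one another and do not depend on $\ell$.

The graph $G_j$ is strongly connected. Indeed, within a block $\mathcal B_i$ the vertex $b_i$ leads to $a_{is}$, and then by central edges to all other $a$-vertices of the block. Each of these except the last leads back to $b_i$. The last vertex $a_{(j-1)s-1}$ of the first block leads centrally to $a_{(j-1)s}$. The two blocks are also joined by $b_{j-2}\to b_{j-1}$ and $a_{js-1}\to b_{j-2}$.

Since $s\ge3$, the graph $G_j$ contains the cycles
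\[
b_{j-1}\to a_{(j-1)s}\to b_{j-1},\qquad b_{j-1}\to a_{(j-1)s}\to a_{(j-1)s+1}\to b_{j-1},
\]
of lengths $2$ and $3$. So there is $L$, independent of $j$ and $\ell$, such that any two vertices of $G_j$ are joined in $G_j$ by paths of every length at least $L$. Take $\lfloor\ell/2\rfloor\ge L+2$.

Condition (S2) prescribes $x_m$ and $x_{m+1}$ when $m=\lambda(y)$ with $y\in\mathcal B_j$ and $j\ge2$:
\[
\begin{array}{c|c|c}
y & x_m & x_{m+1}\\ \hline
a_{js+i}\quad(0\le i\le s-2) & b_{j-1} & a_{(j-1)s}\\
a_{js+s-1} & b_{j-2} & a_{(j-2)s}\\
b_j & a_{js-1} & b_{j-2}
\end{array}
\]
All these values lie in $G_j$. Between two consecutive levels of $\mathcal B_j$, fill in the sequence by a path in $G_j$ of the required length. After the level of $b_j$, the next prescribed value is $b_j$, at time $\lambda(a_{(j+1)s})$. Reach it by a path in $G_j$ from $b_{j-2}$ to $b_{j-1}$, followed by the central edge.

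Thus $x_m\in G_j$ whenever $\lambda(a_{js})\le m<\lambda(a_{(j+1)s})$. So $\lambda(x_m)<m$ and $\lambda(x_m)\to\infty$, which is (S1).
\end{proof}

\begin{lemma}\label{lem:drift}
The walk started at $b_j$ reaches $b_{j-1}$ with probability at most $1/2$. This holds for $j\ge0$ in the open version, and for $j\ge1$ in the closed version.
\end{lemma}

\begin{proof}
Start at $b_i$ with $i\ge j$. Let $b_{i'}$ be the next $b$-vertex visited, where we count $\dagger$ as $b_{-1}$. It exists almost surely, and $i'\ge i-1$.

The central edge gives $i'=i+1$, with probability $1/q$. To have $i'=i-1$, the walk must go to $a_{is}$ and then take $s-1$ central edges in a row. This has probability at most $q^{-(s-1)}\le1/(2q)$. Therefore
\[
\mathbb E\bigl[2^{-i'}\bigr]\le2^{-i}\Bigl(1+\frac1{2q}-\frac12\cdot\frac1q\Bigr)=2^{-i}.
\]
So $2^{-i}$ is a nonnegative supermartingale along the visits to $b$-vertices, up to the first visit to $b_{j-1}$. The bound follows by optional stopping.
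\end{proof}

\subsection{Proof of Theorem \ref{thm:measure}}
Apply Theorem \ref{thm:real} to the open version. The set $J_K(\phi)=J(\phi)$ contains exactly two critical points. Their local degrees $\ell$ and $s\ell$ are prime to $p$.

By Lemma \ref{lem:drift}, the walk from $b_0$ avoids $\dagger$ with probability at least $1/2$. A point with an infinite path is a limit of nonescaping points: each of its cylinders contains a preimage of some $c_i$. So it lies in the closed set $J_K(\phi)$. Hence $J_K(\phi)$ fills at least half of $D_{b_0}$ in measure.

On the other hand, $\dagger$ can be reached from every vertex. So every cylinder contains a ball of escaping points. By Theorem \ref{thm:real}(2), the closed set $J_K(\phi)$ has empty interior.

Finally, a walk that visits some vertex infinitely often almost surely reaches $\dagger$. So almost every infinite path is transient. By Theorem \ref{thm:real}(4), we have $\omega(x)=\Omega$ for almost every $x\in J_K(\phi)$. \qed

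\subsection{Proof of Theorem \ref{thm:absorbing}}
Apply Theorem \ref{thm:real} to the closed version. No edge leads to $\dagger$, so $J_K(\phi)=J(\phi)$ is the union of the finitely many balls in Theorem \ref{thm:real}(2). Again it contains exactly two critical points, both tame.

The graph is strongly connected. By the Baire category theorem, a residual set of paths run through every finite path infinitely often. For the corresponding points $x$, the set $\omega(x)$ contains every ball $D_y$. This proves (1).

By Lemma \ref{lem:drift}, the irreducible walk is transient. So $\omega(x)=\Omega$ for almost every $x\in J_K(\phi)$, by Theorem \ref{thm:real}(4).

It remains to show that $\Omega$ is nowhere dense. If it contained a ball, it would contain a cylinder, and hence some $D_y$. A cycle of the graph through $y$ gives a proper sub-ball of $D_y$ that is mapped similarly onto $D_y$ by an iterate. The inverse of this map is a contraction, so $D_y$ contains a periodic point. This is impossible, because $\Omega$ is infinite and minimal. \qed

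\end{document}
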